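\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{que}{Question}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{obs}[prop]{Observation}
\newtheorem{eg}[prop]{Example}

\newcommand{\dft}[1]{\textbf{\textit{#1}}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\calP}{\mathcal{P}}

\title{Smallest Stable Marriage Instances for Distributive Lattices:\\ Bounds and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The stable matchings of an instance with $n$ men and $n$ women form a distributive lattice, and Blair proved in 1984 that all finite distributive lattices occur in this way. How large does $n$ have to be? For a lattice with $k$ elements, Blair's bound was exponential in $k$. Gusfield, Irving, Leather, and Saks reduced it to $O(k^2)$, and the best previous bound is linear in $k$.

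We determine the answer asymptotically. Every distributive lattice with $k$ elements is the lattice of stable matchings of an instance with $n \le (1+o(1))\sqrt{2k}$, and a chain requires $n \ge \sqrt{2k}$. We also show that every poset with $p$ elements and width $\omega$ is the rotation poset of an instance with $n \le 6\sqrt{2p\omega}$. This instance can be built in polynomial time, and the bound is best possible apart from the factor $6$. Finally, we prove that finding a smallest instance with a given rotation poset is NP-hard.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An instance of the stable marriage problem of size $n$ consists of $n$ men and $n$ women, each of whom ranks the agents on the other side. A perfect matching is stable if no man and woman would both rather be with each other than with their partners. Gale and Shapley~\cite{GS} showed that every instance has a stable matching. Conway observed that the stable matchings, ordered by the men's preferences, form a distributive lattice, and Knuth~\cite{Knuth} asked whether every finite distributive lattice can be obtained.

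Blair~\cite{Blair} answered yes, using an instance whose size is bounded only exponentially in the number $k$ of lattice elements. Later work made the instances smaller. Gusfield, Irving, Leather, and Saks~\cite{GILS} obtained size $O(k^2)$. They also compared their instance with a smallest one for the same lattice: if the minimum size is $\sigma$, theirs has size $O(\sigma^4)$.

These constructions are most easily described through posets. A finite distributive lattice is the lattice of downsets of a unique poset $\calP$~\cite{Birkhoff}. For a lattice of stable matchings, $\calP$ is the rotation poset of Irving and Leather~\cite{IL}, and we then say that the instance \dft{realizes} $\calP$. Cheng and Rosenbaum~\cite{CR} realized every poset with $p$ elements by an instance of size $2p$. This gives the bounds $2k-2$ and $O(\sigma^2)$, which to our knowledge are the best available.

All of these constructions spend new agents on each element of $\calP$. Yet an instance of size $n$ can have $n(n-1)/2$ rotations, so counting rotations gives a lower bound of only $\sqrt{2k}$. Two questions have therefore remained since the 1980s. How many agents are needed for a lattice with $k$ elements? And can a smallest instance be found efficiently? Our goal is to answer both, the second for lattices presented by their posets.

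\subsection{Our Contributions}

Let $\sigma(\calP)$ be the least size of an instance that realizes $\calP$.

\paragraph{A tight bound in terms of the width.} If $\calP$ has $p$ elements and width $\omega$, we construct an instance of size at most $6\sqrt{2p\omega}$ in polynomial time (cf.\ Theorem~\ref{thm:width}). A disjoint union of $\omega$ chains of equal length needs size $\sqrt{2p\omega}$. Our instance has size at most $5\,\sigma(\calP)^{3/2}$, which improves the exponents $4$ and $2$ above.

\paragraph{The sharp bound in terms of the lattice.} Our main result is that
\[
\max\{\sigma(\calP) : \calP \text{ has } k \text{ downsets}\} = (1+o(1))\sqrt{2k}
\]
(cf.\ Theorem~\ref{thm:sharp}). Thus chains are asymptotically the most expensive lattices. Equivalently, instances of size at most $n$ produce \emph{all} distributive lattices with up to $(1-o(1))n^2/2$ elements. We claim no running time for this theorem, but size $17\sqrt{k}$ is attainable in polynomial time (cf.\ Corollary~\ref{cor:seventeen}).

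\paragraph{Hardness of finding a smallest instance.} Given $\calP$ and $n$, deciding whether $\sigma(\calP) \le n$ is NP-complete (cf.\ Theorem~\ref{thm:hard}).

\subsection{Related Work}

The book of Gusfield and Irving~\cite[Section~3.2]{GI} describes two reasons why one rotation precedes another. The rotations may share a pair, or a pair that is never matched may block unless they are eliminated in order. Irving and Leather~\cite{IL} realize posets using the first mechanism, and Cheng and Rosenbaum~\cite{CR} using the second. Our Lemma~\ref{lem:realize} combines the two, and what we call guards are the never-matched pairs of~\cite{CR}. The new difficulty is to reuse each agent many times without reusing a pair. For the sharp constant we also rely on a graph packing theorem of Kim, K\"uhn, Osthus, and Tyomkyn~\cite{KKOT}.

Other authors have restricted or enlarged the model. Eppstein~\cite{Eppstein} showed that all distributive lattices arise when each agent has at most three stable partners. En and Faenza~\cite{EF} obtained arbitrary lattices from many-to-many markets with path-independent choice functions, using $O(k^4)$ agents. Knuth's question of how \emph{large} the lattice can be for a given $n$ is the opposite extreme to ours. The answer is exponential in $n$~\cite{IL,KOW,KWY}.

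\subsection{Paper Overview}

Section~\ref{sec:background} states the known results that we use. Section~\ref{sec:schedules} replaces preference lists by sequences of perfect matchings, which we call schedules, and proves the lower bounds. Section~\ref{sec:width} builds schedules from chain partitions. Section~\ref{sec:sharp} proves the sharp bound, Section~\ref{sec:hard} proves NP-completeness, and Section~\ref{sec:discussion} lists some questions.

\section{Background and Preliminaries}
\label{sec:background}

\subsection{Posets}

Throughout, $\calP$ is a nonempty finite poset with $p$ elements and $k$ downsets. Its \dft{width} $\omega$ is the largest size of an antichain. By Dilworth's theorem~\cite{Dilworth}, $\calP$ can be partitioned into $\omega$ chains, and bipartite matching finds such a partition in polynomial time.

We write $x \lessdot y$, and call this relation a \dft{cover}, if $x<y$ and no $z$ satisfies $x<z<y$. The two ends of a cover are \dft{adjacent}. The lower covers of an element form an antichain, and so do its upper covers. Let $\iota$ be the number of unordered incomparable pairs. Downsets correspond bijectively to antichains, so
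\begin{equation}
\label{eq:antichains}
p + \iota < k .
\end{equation}
We fix a linear extension of $\calP$. When applied to elements, the words \dft{earlier} and \dft{later} refer to it.

\subsection{Stable Matchings and Rotations}

All preference lists are strict and complete. A man and a woman \dft{block} a matching if each prefers the other to his or her partner. For stable matchings $\mu$ and $\mu'$, put $\mu \le \mu'$ if every man likes $\mu$ at least as much as $\mu'$. An instance realizes $\calP$ exactly when this order is isomorphic to the downsets of $\calP$ under inclusion. We need two classical facts.

\begin{lem}[Knuth~\cite{Knuth}; see {\cite[Section~1.3]{GI}}]
\label{lem:opposite}
Let $\mu$ and $\mu'$ be stable matchings and let $(m,w) \in \mu \setminus \mu'$. Then one of $m$ and $w$ prefers $\mu$ to $\mu'$, and the other prefers $\mu'$ to $\mu$.
\end{lem}

\begin{thm}[Irving and Leather~\cite{IL}; see {\cite[Sections~2.5 and~3.2]{GI}}]
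\label{thm:rotations}
The lattice of stable matchings is isomorphic to the lattice of downsets of the rotation poset. Starting from the man-optimal matching, the rotations can be eliminated in the order of any linear extension. Each elimination changes the matching along one alternating cycle and makes every man on that cycle worse off. Two rotations that involve the same man are comparable.
\end{thm}

\subsection{Packing Bipartite Graphs}

The following is the blow-up lemma for approximate decompositions, as stated in~\cite[Theorem~1.1]{EJ}, in the case of a complete bipartite host graph.

\begin{thm}[Kim, K\"uhn, Osthus, and Tyomkyn~\cite{KKOT}]
\label{thm:packing}
For every $\alpha \in (0,1]$ the following holds for all sufficiently large $n$. Let $G_1,\ldots,G_R$, with $R \le n/\alpha$, be bipartite graphs, each on $n$ men and $n$ women and of maximum degree at most $1/\alpha$. Suppose they have at most $(1-\alpha)n^2$ edges in total. Then they have pairwise edge-disjoint copies in $K_{n,n}$, with men mapped to men and women to women.
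\end{thm}

\section{From Schedules to Instances}
\label{sec:schedules}

A maximal chain of stable matchings is a sequence of perfect matchings in which a pair that separates never reunites. In this section we show that such a sequence, together with some unused pairs, is all that is needed to realize a poset. We define the notion for subsets of $\calP$ so that a realization can be assembled from parts.

\begin{dfn}
Let $Q \subseteq \calP$ have elements $x_1,\ldots,x_t$, from earliest to latest. A \dft{schedule} of $Q$ of \dft{size} $n$ is a sequence $\mu_0,\ldots,\mu_t$ of perfect matchings between $n$ men and $n$ women such that:
\begin{itemize}
\item[(S1)] the symmetric difference of $\mu_{i-1}$ and $\mu_i$ is a single cycle $C(x_i)$;
\item[(S2)] for each pair $e$, the indices $i$ with $e \in \mu_i$ are consecutive;
\item[(S3)] if a man lies on $C(x)$ and on $C(y)$, then $x$ and $y$ are comparable.
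\end{itemize}
A pair that belongs to some $\mu_i$ is a \dft{couple}. The couples in $\mu_i \setminus \mu_{i-1}$ are \dft{formed} at $x_i$, and those in $\mu_{i-1} \setminus \mu_i$ are \dft{dissolved} at $x_i$. A cycle with two men and two women is a \dft{swap}.
\end{dfn}

The \dft{elements of an agent} are those whose cycles contain that agent. If $x$ and $y$ are consecutive elements of a woman, the man she gains at $x$ is the one she loses at $y$. So (S3) extends to women.

\begin{obs}
\label{obs:chain}
The elements of each agent form a chain. Hence the cycles of incomparable elements are vertex-disjoint.
\end{obs}

\begin{prop}
\label{prop:lower}
If an instance of size $n$ realizes $\calP$, then $\calP$ has a schedule of size $n$, and $n(n-1) \ge 2p$ and $n \ge 2\omega$. If moreover $\calP$ is a disjoint union of $\omega$ chains of equal length, then $n \ge \sqrt{2p\omega}$.
\end{prop}
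\begin{proof}
The schedule is given by Theorem~\ref{thm:rotations}. It starts with $n$ couples and forms at least two new ones at each element, so $n+2p \le n^2$. The cycles of an antichain are disjoint, so $n \ge 2\omega$.

In a disjoint union of chains, different chains involve different agents. If one chain involves $n_1$ men and $n_2$ women, then $n_1n_2 \ge 2p/\omega$, so $n_1+n_2 \ge 2\sqrt{2p/\omega}$. Summing over the chains gives $2n \ge 2\sqrt{2p\omega}$.
\end{proof}

For a converse, every cover has to be enforced.

\begin{dfn}
Consider a schedule of $Q$ and a cover $x \lessdot y$ of $\calP$ with $x,y \in Q$. The cover is \dft{carried} if some man lies on both $C(x)$ and $C(y)$. A \dft{guard} for it is a pair $(m,w)$ that is not a couple, with $m$ on $C(y)$ and $w$ on $C(x)$. A \dft{guarded schedule} is a schedule together with pairwise distinct guards for some of the covers inside $Q$, including all those that are not carried.
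\end{dfn}

\begin{eg}
Let $\calP$ be the chain $x<y$. Let $x$ swap the couples $(m_1,w_1)$ and $(m_2,w_2)$, and let $y$ swap $(m_3,w_3)$ and $(m_4,w_4)$. Then $(m_3,w_1)$ is a guard. In the instance built below, $m_3$'s list begins $w_3,w_1,w_4$ and $w_1$'s list begins $m_2,m_3,m_1$. The guard blocks the matching in which only the second swap has been made.
\end{eg}

\begin{lem}
\label{lem:realize}
If $\calP$ has a guarded schedule of size $n$, then $\sigma(\calP) \le n$.
\end{lem}
\begin{proof}
Each man ranks his partners in the schedule from first to last, and each woman ranks hers from last to first. This is well defined by (S2). For a guard $(m,w)$ of $x \lessdot y$, insert $w$ into $m$'s list between the partners he loses and gains at $y$. Insert $m$ into $w$'s list between the partners she gains and loses at $x$. Entries inserted into the same gap are ordered arbitrarily. All remaining agents go at the ends of the lists.

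In a matching made of couples, say that an agent has \emph{passed} one of its elements $x$ if its partner is the one gained at $x$ or a later one. In such a matching,
\begin{equation}
\label{eq:guard}
\text{the guard $(m,w)$ of $x \lessdot y$ blocks} \iff \text{$m$ has passed $y$ and $w$ has not passed $x$.}
\end{equation}

For a downset $S$, let $\mu_S$ consist of the couples that lie in $\mu_0$ or are formed in $S$, and that are not dissolved in $S$. By Observation~\ref{obs:chain}, $S$ contains an initial segment of each agent's elements. So $\mu_S$ is a perfect matching in which each agent has passed exactly its elements in $S$.

We check that $\mu_S$ is stable. A couple that has not yet been formed does not block, since its man has an earlier partner. A dissolved couple does not block, since its woman has a later partner. No guard blocks, by~\eqref{eq:guard}. In every other pair, each agent ranks the other below all of his or her scheduled partners. Clearly $\mu_S \le \mu_{S'}$ if and only if $S \subseteq S'$.

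It remains to show that an arbitrary stable matching $\mu$ is some $\mu_S$. Both members of a guard of $x \lessdot y$ prefer their partners in $\mu_{\{z : z \le x\}}$ to each other. Both members of a pair that is neither a couple nor a guard prefer their partners in $\mu_0$ to each other. By Lemma~\ref{lem:opposite}, $\mu$ therefore consists of couples.

Every couple lies in some $\mu_i$, and $\mu_i$ is stable because it is $\mu_S$ for an initial segment $S$ of the linear extension. So if a couple is not in $\mu$, Lemma~\ref{lem:opposite} shows that its members both have earlier partners in $\mu$ or both have later ones. Applying this to the edges of $C(x)$, we see that either all agents on $C(x)$ have passed $x$ or none has. Let $S$ be the set of passed elements, and suppose $x \lessdot y$ with $y \in S$. If the cover is carried, the common man has passed $x$. Otherwise the woman of its guard has passed $x$, by~\eqref{eq:guard}. Thus $S$ is a downset, and $\mu = \mu_S$.
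\end{proof}

\section{Posets of a Given Width}
\label{sec:width}

We partition $\calP$ into chains and give a chain with $\ell$ elements its own group of $O(\sqrt{\ell})$ agents. The main task is to find distinct guards for the covers between different chains. To this end we cut each chain into about $\sqrt{\ell}$ rows. Each cycle contains \emph{slow} agents, who identify its row, and \emph{fast} agents, who identify its place in the row. A guard between two chains will consist of one slow and one fast agent.

For use in Section~\ref{sec:sharp}, we allow part of the poset to be scheduled already. Suppose $Q \subseteq \calP$ has a guarded schedule, and each $x \in Q$ has a \dft{designated} man $m(x)$ and woman $w(x)$ on $C(x)$. A cover is \dft{crossing} if exactly one of its ends lies in $Q$. If that end is $x$, we \dft{charge} the cover to $m(x)$ and to $w(x)$.

\begin{lem}
\label{lem:extend}
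Suppose the guarded schedule of $Q$ has size $n_0$, each agent is charged at most $\lambda$ times, and each element outside $Q$ lies in at most $\delta$ crossing covers. Let $\calP \setminus Q$ be partitioned into chains $K_1, K_2, \ldots$, of which at most $r$ meet a crossing cover. Then
\[
\sigma(\calP) \le n_0 + r\delta\lambda + 6\sum_i \sqrt{2\abs{K_i}} .
\]
\end{lem}
\begin{proof}
We schedule each chain on its own group of new agents. Interleaving these schedules with that of $Q$ gives a schedule of $\calP$, which we equip with guards. Lemma~\ref{lem:realize} then applies.

\emph{Scheduling a chain.} Let $K$ be one of the chains and put $s = \lceil \sqrt{\abs{K}} \rceil$. Then $s \le \sqrt{2\abs{K}}$, because $2\abs{K} \ge 2(s-1)^2+2 \ge s^2$. Cut $K$ into at most $s$ \dft{rows} of at most $s$ consecutive elements. The group of $K$ starts with $s$ slow couples, one reserved for each row, and $5s$ fast couples. If $K$ meets a crossing cover, it gets $\delta\lambda$ more fast couples.

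We process the rows in order. Let $(a,c)$ be the slow couple of the current row, and write $a(y)=a$ and $c(y)=c$ for each $y$ in the row. A couple of two fast agents is \dft{idle} if it was present at the start of the row and has not been dissolved. For each $y$ in the row, in order, we take an idle couple and call it $(b(y),d(y))$.
\begin{itemize}
\item If $y$ is first in its row, we form $(a,d(y))$ and $(b(y),c)$. This is a swap.
\item Otherwise let $x$ be the previous element of the row, so that $(a,d(x))$ and $(b(x),c)$ are present. We take a second idle couple $(b',d')$ and form
\[
(a,d(y)), \qquad (b(y),c), \qquad (b(x),d'), \qquad (b',d(x)).
\]
Here $a$ takes the partner of $b(y)$, who takes that of $b(x)$, who takes that of $b'$, who takes that of $a$. So the change is a single cycle.
\end{itemize}
A crossing cover $z \lessdot y$ gets the guard $(b(y),w(z))$, and a crossing cover $y \lessdot z$ gets the guard $(m(z),d(y))$. For a fixed $y$ these guards are distinct, by Observation~\ref{obs:chain}.

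Each finished row leaves one fast man and one fast woman with slow partners. So at least $2s+3$ couples are idle at every choice, and at least $2s+3+\delta\lambda$ if $K$ meets a crossing cover. We choose $(b(y),d(y))$ so that the guards just described have not been used before, which excludes at most $\delta\lambda$ couples. We choose $(b',d')$ so that $(b(x),d')$ and $(b',d(x))$ have not been couples before. A fast agent gains at most one fast partner per row, so $b(x)$ and $d(x)$ have each had at most $s$ fast partners, and this excludes at most $2s$ couples. The couples formed with $a$ or $c$ are new, because the agents $b(y)$ and $d(y)$ are distinct along the row. Thus (S2) holds, and (S3) holds because $K$ is a chain.

\emph{Covers inside a chain.} A cover inside a row is carried by the slow man. A cover $x \lessdot y$ from the end of one row to the start of the next gets the guard $(a(y),c(x))$.

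\emph{Covers from a chain $K$ to another chain $K'$.} Let $x \lessdot y$ and $x' \lessdot y'$ be two different such covers, with $x \le x'$. If $y' \le y$, then $x \le x' < y' \le y$ would make them equal. So $y<y'$, and hence also $x<x'$. The covers can thus be listed so that both ends strictly increase.

Divide this list into \dft{batches}, according to the pair of rows containing the two ends. From one batch to the next, at least one of the two rows advances. So each batch meets a row that no previous batch meets, and we assign the batch to such a row. A cover $x \lessdot y$ gets the guard $(a(y),d(x))$ if its batch is assigned to the row of $y$, and $(b(y),c(x))$ otherwise.

Such a pair joins two groups, so it is not a couple. It also determines its cover. The two groups determine $K$ and $K'$, the slow agent determines the assigned row and hence the batch, and the fast agent determines the cover within the batch. Therefore all guards are distinct.
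\end{proof}

\begin{thm}
\label{thm:width}
Given a poset $\calP$ with $p$ elements and width $\omega$, one can construct in polynomial time an instance that realizes $\calP$ and has size at most
\[
6\sqrt{2p\omega} \le 5\,\sigma(\calP)^{3/2}.
\]
Whenever $\omega$ divides $p$, some such poset has $\sigma(\calP) \ge \sqrt{2p\omega}$.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:extend} with $Q=\varnothing$, $n_0=r=0$, and a partition into $\omega$ chains. The Cauchy--Schwarz inequality gives $\sum_i \sqrt{\abs{K_i}} \le \sqrt{p\omega}$. All choices in the construction are greedy. Proposition~\ref{prop:lower} gives $2p\omega \le \sigma(\calP)^3/2$, as well as the lower bound.
\end{proof}

To bound $\sigma(\calP)$ in terms of $k$, we use the fact that few elements can lie in large antichains. The \dft{level} of $x$ is the largest size of an antichain whose latest element is $x$.

\begin{lem}
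\label{lem:levels}
Let $J \ge 0$ be an integer.
\begin{itemize}
\item[(i)] The elements of level at most $J$ form a poset of width at most $J$.
\item[(ii)] At most $k/2^J$ elements have level greater than $J$.
\item[(iii)] The elements of level greater than $J$ can be partitioned into chains $K_i$ such that $\sum_i \sqrt{\abs{K_i}} \le \sqrt{(J+2)2^{1-J}k}$.
\end{itemize}
\end{lem}
\begin{proof}
The latest element of an antichain has level at least the size of the antichain, which gives (i). Let $p_j$ be the number of elements of level $j$. Each of them is the latest element of at least $2^{j-1}$ antichains, so $\sum_j 2^{j-1}p_j \le k$. This gives (ii). By (i), the elements of level $j$ can be partitioned into at most $j$ chains. For these chains, two applications of the Cauchy--Schwarz inequality give
\[
\sum_i \sqrt{\abs{K_i}} \le \sum_{j>J} \sqrt{jp_j} \le \Bigl(k \sum_{j>J} j2^{1-j}\Bigr)^{1/2} = \sqrt{(J+2)2^{1-J}k}. \qedhere
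\]
\end{proof}

Levels can be computed in polynomial time, since each is one more than the width of a subposet. Taking $J=0$ and applying Lemma~\ref{lem:extend} with $Q = \varnothing$ gives the right order of magnitude.

\begin{cor}
\label{cor:seventeen}
An instance of size at most $12\sqrt{2k} < 17\sqrt{k}$ that realizes $\calP$ can be constructed in polynomial time.
\end{cor}

\section{Lattices of a Given Size}
\label{sec:sharp}

An instance of size about $\sqrt{2k}$ has only about $2k$ pairs, so now almost none can be wasted. We first show that $2k$ pairs are enough in principle: two for each element and one guard for each cover that is not carried. We then schedule long stretches of $\calP$ on graphs of bounded degree, pack these graphs into one complete bipartite graph, and join the schedules end to end. The few remaining elements are handled by Lemma~\ref{lem:extend}.

\subsection{Counting Guards}

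\begin{lem}
\label{lem:paths}
There is a set $N$ of covers that forms vertex-disjoint increasing paths and omits at most $2\iota$ covers.
\end{lem}
\begin{proof}
Let $N$ be a maximal set of covers no two of which have the same lower end or the same upper end. Write $x^+$ and $x^-$ for the successor and predecessor of $x$ along $N$, when they exist. By maximality, each cover $x \lessdot y$ outside $N$ falls under at least one of two cases:
\begin{itemize}
\item[(a)] $x^+$ exists, and then $\{x^+,y\}$ is an incomparable pair;
\item[(b)] $y^-$ exists, and then $\{x,y^-\}$ is an incomparable pair.
\end{itemize}
Let the cover pay one unit to these pairs, divided equally between the cases that apply.

An incomparable pair $\{u,v\}$ can be paid under (a) only by $u^- \lessdot v$ and $v^- \lessdot u$. If both pay, then $u^-$ and $v^-$ both exist. Case (b) then applies to both covers, so each pays $1/2$ under (a). Hence $\{u,v\}$ receives at most $1$ under (a). By symmetry it receives at most $1$ under (b).
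\end{proof}

\subsection{Schedules of Bounded Degree}

Fix $N$ as in Lemma~\ref{lem:paths}. Let $J \ge 2$ be an integer, and put
\[
D = 2^J, \qquad h = 8J^4, \qquad \Delta = h^2+1 .
\]
An element is \dft{narrow} if its level is at most $J$. It is \dft{light} if it is narrow and incomparable with at most $D$ elements.

\begin{obs}
\label{obs:light}
\leavevmode
\begin{itemize}
\item[(i)] Every element has at most $J$ narrow lower covers and at most $J$ narrow upper covers, by Lemma~\ref{lem:levels}(i).
\item[(ii)] Suppose more than $2D$ elements lie between two light elements in the linear extension. Then one of them is comparable with both, so the two light elements are comparable and not adjacent.
\end{itemize}
\end{obs}

The \dft{graph} of a guarded schedule has the couples and the guards as its edges.

\begin{lem}
\label{lem:sparse}
Let $A$ be a set of light elements, $\pi$ of which are marked. Let $q$ be the number of covers inside $A$ that are not in $N$. Suppose
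\[
n \ge 4\abs{A}/h + 2\pi + 3D + (J+2)(\Delta+1).
\]
Then $A$ has a guarded schedule of size $n$, with designated agents, such that:
\begin{itemize}
\item[(i)] its graph has maximum degree at most $\Delta$ and at most $n + 2\abs{A} + \abs{A}/h + q$ edges;
\item[(ii)] no agent is designated for two marked elements.
\end{itemize}
\end{lem}
\begin{proof}
The covers of $N$ inside $A$ partition $A$ into paths. By deleting at most $\abs{A}/h$ of these covers, cut the paths into \dft{pieces} of at most $h$ elements. Each piece will have a man, its \dft{carrier}, who lies on all of its cycles.

Start from any perfect matching and process the elements $y \in A$ from earliest to latest. If $y$ begins a piece, \emph{pick} a couple of the current matching and make its man the carrier. In either case, pick a current couple to be $(m(y),w(y))$, and swap it with the current couple of the carrier. For each cover $x \lessdot y$ inside $A$ whose ends are not consecutive in a piece, add the guard $(m(y),w(x))$.

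Every pick for $y$ must obey rules (a) and (b) below, and the pick of $(m(y),w(y))$ must also obey (c).
\begin{itemize}
\item[(a)] Neither agent has already been picked $h$ times. If $y$ is marked, neither is already designated for a marked element.
\item[(b)] The man is not the carrier of an unfinished piece, including that of $y$, and he has no element incomparable with $y$. The woman is not $w(x)$ for any $x \in A$ with $x \lessdot y$.
\item[(c)] None of the couples or guards to be created at $y$ is already an edge of the graph.
\end{itemize}

Suppose for the moment that the rules can be obeyed. Rule (b) gives (S3), because all earlier elements of a carrier lie below the current element of his piece. By (c), the edges created at $y$ are new. They are also distinct from one another. Indeed, the women $w(x)$ with $x \lessdot y$ are distinct by Observation~\ref{obs:chain}. The carrier's partner is either just picked, and so is none of them, or is $w(x)$ for the previous element $x$ of the piece, which gets no guard. So we obtain a guarded schedule with the stated number of edges, and (ii) holds by (a).

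A man picked as a carrier gains at most $h$ edges from that pick, and the woman picked with him gains one. A man picked as $m(y)$ gains one couple and at most $J$ guards. A woman picked as $w(y)$ gains at most two couples and $J$ guards. Each agent is picked at most $h$ times, so all degrees stay at most $1+h^2 = \Delta$.

It remains to count the couples that the rules exclude. There are at most $2\abs{A}$ picks, so (a) excludes at most $4\abs{A}/h + 2\pi$. An unfinished piece with a carrier, other than the piece of $y$, contains a cover $x \lessdot z$ with $x$ earlier and $z$ later than $y$. One of $x$ and $z$ is incomparable with $y$, so there are at most $D$ such pieces. Thus (b) excludes at most $(D+1)+2D+J$ couples. Rule (c) only forbids neighbors of the carrier, of his partner, and of at most $J$ women $w(x)$, so it excludes at most $(J+2)\Delta$ couples. The total is less than $n$.
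\end{proof}

\subsection{Packing the Schedules}

\begin{thm}
\label{thm:sharp}
For every $\varepsilon>0$ and all sufficiently large $k$, every distributive lattice with $k$ elements is the lattice of stable matchings of an instance of size at most $(1+\varepsilon)\sqrt{2k}$. For every $k \ge 2$, the chain with $k$ elements requires size at least $\sqrt{2k}$.
\end{thm}
\begin{proof}
For the chain we have $p=k-1$, so Proposition~\ref{prop:lower} gives $n^2 \ge 2k-2+n \ge 2k$.

For the upper bound, let $J$ be large and let $k$ be large in terms of $J$. We prove that every $\calP$ with $k$ downsets satisfies $\sigma(\calP) \le \sqrt{2k} + O(\sqrt{k}/J)$. All constants hidden by $O(\cdot)$ are absolute. Put
\[
n_0 = \bigl\lceil (1+1/J)\sqrt{2k}\, \bigr\rceil \le 2\sqrt{k}.
\]

\emph{Step 1: setting elements aside.} Let $H$ consist of the elements that are not light, together with those adjacent to an element that is not narrow. By~\eqref{eq:antichains}, at most $2k/D$ elements are incomparable with more than $D$ others. With Lemma~\ref{lem:levels}(ii) and Observation~\ref{obs:light}(i), this gives $\abs{H} \le (2J+3)k/2^J$.

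Call the elements outside $H$ \dft{regular}. A regular element is adjacent only to narrow elements, and hence to at most $2J$ elements. A \dft{port} is a regular element adjacent to an element of $H$. There are at most $2J\abs{H}$ ports. As $J$ is large, both $\abs{H}$ and the number of ports are at most $k/J^5$.

\emph{Step 2: cutting the poset into runs.} List the regular elements from earliest to latest, and cut the list into consecutive runs $A_1,Z_1,A_2,Z_2,\ldots$ as follows. Each $A_i$ is as long as possible subject to having at most $J^4\sqrt{k}$ elements and at most $\sqrt{k}/4$ ports. Each $Z_i$ consists of the next $(2J+1)n_0+4D+2$ elements. The list may end inside a run of either kind. Let $R$ be the number of runs $A_i$. Each one except the last reaches one of its two limits, so
\[
R \le 1 + \frac{k}{\lfloor J^4\sqrt{k} \rfloor} + \frac{k/J^5}{\lfloor \sqrt{k}/4 \rfloor} \le \frac{2\sqrt{k}}{J^4}.
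\]
For $i<R$, discard the first and last $2D+1$ elements of $Z_i$. Each of the remaining $(2J+1)n_0$ elements is adjacent to at most $2J$ others. So among them there is a set $Y_i$ of $n_0$ pairwise nonadjacent elements. By Observation~\ref{obs:light}(ii), elements from two different sets among $A_1,Y_1,A_2,\ldots,Y_{R-1},A_R$ are comparable and not adjacent.

\emph{Step 3: scheduling and packing the runs.} In each $A_i$, mark the ports and the first and last $2D+1$ elements. By Observation~\ref{obs:light}(ii), an unmarked element of $A_i$ is adjacent only to elements of $A_i$. We have $4\abs{A_i}/h \le \sqrt{k}/2$, and at most $\sqrt{k}/4+4D+2$ elements are marked. As $k$ is large, Lemma~\ref{lem:sparse} gives a guarded schedule of $A_i$ of size $n_0$. Let $G_i$ be its graph.

By Lemma~\ref{lem:paths} and~\eqref{eq:antichains}, the total number of edges of the $G_i$ is at most
\[
Rn_0 + 2p + \frac{p}{h} + 2\iota \;\le\; 2k + \frac{5k}{J^4} \;\le\; \Bigl(1+\frac1J\Bigr)2k \;\le\; \Bigl(1-\frac{1}{J+1}\Bigr)n_0^2 .
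\]
Apply Theorem~\ref{thm:packing} with $\alpha = 1/\Delta$. After renaming agents, all the schedules use the same $n_0$ men and $n_0$ women, and the graphs $G_i$ are edge-disjoint.

\emph{Step 4: joining the schedules.} For $i<R$, the last matching for $A_i$ and the first matching for $A_{i+1}$ have no common pair. Their union therefore consists of at most $n_0/2$ disjoint alternating cycles. Assign these cycles to distinct elements of $Y_i$, and designate any man and woman on each. Switching the cycles one at a time leads from the one matching to the other.

Let $Q$ consist of all the $A_i$ and of the elements that received a cycle. We claim that the concatenated sequence is a guarded schedule of $Q$. No new couples were introduced, and each couple belongs to just one $G_i$, so (S2) holds and the guards remain valid and distinct. Condition (S3) holds because the cycles within one $Y_i$ are disjoint and elements of different sets are comparable. Finally, every cover inside $Q$ lies inside one $A_i$.

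\emph{Step 5: the remaining elements.} An element of $Q$ that lies in a crossing cover is marked or belongs to some $Y_i$. Each agent is designated for at most one such element in each $A_i$ and each $Y_i$. So we may apply Lemma~\ref{lem:extend} with $\lambda = 4JR$ and $\delta = 2J$.

The number of elements outside $Q$ is at most
\[
\abs{H} + R\bigl((2J+1)n_0+4D+2\bigr) = O(k/J^3).
\]
Partition the narrow ones into at most $J$ chains. By the Cauchy--Schwarz inequality, the square roots of their lengths sum to $O(\sqrt{k}/J)$. Partition the others as in Lemma~\ref{lem:levels}(iii). These chains also contribute $O(\sqrt{k}/J)$, and they meet no crossing cover. So we may take $r=J$, and $r\delta\lambda = 8J^3R \le 16\sqrt{k}/J$. Lemma~\ref{lem:extend} now gives
\[
\sigma(\calP) \le n_0 + O(\sqrt{k}/J) = \sqrt{2k} + O(\sqrt{k}/J). \qedhere
\]
\end{proof}

\section{The Complexity of Finding a Smallest Instance}
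\label{sec:hard}

We reduce from the following problem, which Lov\'asz~\cite{Lovasz} proved NP-complete. Given a hypergraph whose edges have at most three vertices, can its vertices be colored with two colors so that no edge is monochromatic? We may assume that every vertex lies in an edge. By repeating vertices, we write each edge as a tuple $e=(v_1,v_2,v_3,v_4)$.

Our poset has three tiers of blocks. In a schedule of the smallest conceivable size, each agent travels from a block of the bottom tier to a block of the top tier, and each man in a block meets every woman in it. A man and a woman therefore cannot share both their bottom and their top block. The two sexes will be the two colors.

\subsection{Constructing the Poset}

For even $s \ge 2$, the \dft{wall} $W_s$ is the following poset. It has $s$ \dft{positions}, numbered modulo $s$, and layers $1,\ldots,s-1$. Layer $t$ has one element for each of the $s/2$ pairs of positions $\{i,i+1\}$ with $i \equiv t \pmod 2$. The order is generated by putting each element below the elements of the next layer with which it shares a position. Thus $W_2$ is a single element, and $W_4$ consists of three two-element antichains, each entirely below the next.

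In the \dft{standard schedule} of $W_s$, one man stays at each position, and each element exchanges the women at its two positions. Women who start at odd positions move by $+1$ in every layer, and the others move by $-1$. So each woman meets each man exactly once. In $W_4$, a man and a woman who start together end at different maximal elements.

We introduce two families of symbols, \dft{sources} and \dft{targets}. Each vertex $v$ has a source $r_v$ and a target $t_v$. Each edge $e=(v_1,v_2,v_3,v_4)$ has sources $r_{e,1},\ldots,r_{e,4}$ and targets $t_{e,1},\ldots,t_{e,4}$. For each such edge, the middle tier contains two copies of each of the following walls:
\begin{itemize}
\item an \dft{edge wall} $W_4$, with sources $r_{e,1},\ldots,r_{e,4}$ and targets $t_{e,1},\ldots,t_{e,4}$;
\item for $j=1,\ldots,4$, a \dft{vertex wall} $W_2$, with sources $r_{v_j}, r_{e,1}$ and targets $t_{v_j}, t_{e,j}$.
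\end{itemize}
Every source or target belongs to an even number $s$ of middle walls, and we represent it by its own copy of $W_s$. The sources form the bottom tier and the targets the top tier.

For each middle wall and each of its sources, add one relation, called a \dft{link}, from a maximal element of the source to a minimal element of the middle wall. Do this so that each of these elements lies in exactly two such links. In the same way, link maximal elements of the middle walls to minimal elements of their targets. The two copies of an edge wall pair up their sources, and their targets, in the same way.

Let $\calP$ be the poset generated by the walls and links. Let $n$ be the total number of positions in the middle tier. The other two tiers also have $n$ positions each. Both $\calP$ and $n$ can be computed in polynomial time.

\subsection{Correctness of the Reduction}

\begin{lem}
\label{lem:sound}
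If $\sigma(\calP) \le n$, then the hypergraph is two-colorable.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:lower}, $\calP$ has a schedule of size at most $n$. Choosing one layer from each wall of a tier gives an antichain with $n/2$ elements. By Observation~\ref{obs:chain}, the size is exactly $n$, all cycles of the antichain are swaps, and each agent lies on exactly one of them. By varying the layer in a single wall $W_s$, we see that all of its layers involve the same $s$ men and $s$ women. So each agent belongs to exactly one wall of each tier. The agent's source and target make up its \dft{route}.

A man in a wall $W_s$ takes part in $s-1$ consecutive swaps there. He has $s$ different partners immediately before, between, and after these swaps, so he meets all women of the wall. If a woman had the same route as he does, she would be his partner both before and after his swaps in the middle tier, contrary to (S2). Hence \emph{all agents with a given route have the same sex}.

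Let $y$ be a minimal element of a middle wall. Each of the two couples dissolved at $y$ was formed at a maximal element of a source. That element lies below $y$, so it is linked to $y$. The two couples were not formed at the same element $x$, since the swap at $y$ would then undo the swap at $x$. So each middle wall receives exactly one couple from each of its sources. Symmetrically, it sends exactly one couple to each of its targets.

In a vertex wall, the man from each source leaves with the woman from the other. So its four agents take the four possible routes, and those with routes $(r_{v_j},t_{v_j})$ and $(r_{e,1},t_{e,j})$ have the same sex.

Color each vertex $v$ with the sex of the agents whose route is $(r_v,t_v)$. In an edge wall of $e$, the man from $r_{e,1}$ goes to some $t_{e,j}$, and the woman from $r_{e,1}$ goes to some $t_{e,j'}$. Then $v_j$ and $v_{j'}$ have different colors.
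\end{proof}

\begin{lem}
\label{lem:complete}
If the hypergraph is two-colorable, then $\sigma(\calP) \le n$.
\end{lem}
\begin{proof}
Call the colors male and female. Start with one couple at each position of the bottom tier, and use the standard schedule in every wall. Each link will pass one couple from a position of its lower wall to a position of its upper wall. At either end of a link, the two positions of the element can be assigned to its two links on that side in either order. We make these choices arbitrarily in the sources and targets, and as follows in the middle walls, treating the two copies of a wall alike.

In the vertex wall for $e$ and $j$, let the routes $(r_{v_j},t_{v_j})$ and $(r_{e,1},t_{e,j})$ be taken by the two agents whose sex is the color of $v_j$. The routes $(r_{v_j},t_{e,j})$ and $(r_{e,1},t_{v_j})$ are then taken by the other sex.

In the edge wall for $e$, the two maximal elements divide the four targets into two pairs. Since $e$ is not monochromatic, there are $j$ and $j'$ from different pairs with $v_j$ male and $v_{j'}$ female. Exchanging the two maximal elements is an automorphism of $W_4$. So we can arrange that the man from $r_{e,1}$ goes to $t_{e,j}$ and the woman from $r_{e,1}$ goes to $t_{e,j'}$.

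No route is now taken by both sexes. Routes $(r_v,t_v)$, and routes $(r_{e,1},t_{e,j})$ with $v_j=v$, are taken only by the color of $v$. Routes $(r_v,t_{e,j})$ and $(r_{e,1},t_v)$ are taken only by the other color. A route from $r_{e,i}$ with $i \ge 2$ occurs only in the two copies of one edge wall, where the man and woman from that source go to different targets.

Process the elements of $\calP$ from earliest to latest, each swapping the two couples at its positions. Every man follows an increasing path, so (S3) holds. Every generating relation, and hence every cover, is carried.

For (S2), consider a man's sequence of partners. It consists of three lists without repetitions, one for each of his walls, and consecutive lists overlap in one term. A woman who shares his source and his middle wall used the same link as he did, so she is that overlapping term. The same holds for his middle wall and his target. No woman shares both his source and his target. So no partner returns, and Lemma~\ref{lem:realize} applies.
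\end{proof}

\begin{thm}
\label{thm:hard}
Given a poset $\calP$ and an integer $n$, it is NP-complete to decide whether some instance of size at most $n$ realizes $\calP$.
\end{thm}
\begin{proof}
Hardness follows from Lemmas~\ref{lem:sound} and~\ref{lem:complete}. By Theorem~\ref{thm:width}, a smallest instance has size $O(p)$. Its rotation poset can be computed in polynomial time~\cite{GI}. So the instance, together with an isomorphism from its rotation poset to $\calP$, is a certificate.
\end{proof}

\section{Discussion and Questions}
\label{sec:discussion}

\paragraph{The error term.} Our use of Theorem~\ref{thm:packing} gives no explicit rate for the $o(1)$ in Theorem~\ref{thm:sharp}. A nearly exact bound would need schedules that use all but $O(n)$ of the pairs.

\begin{que}
Does every poset with $k$ downsets satisfy $\sigma(\calP) \le \sqrt{2k}+O(1)$?
\end{que}

\paragraph{Approximation.} By Proposition~\ref{prop:lower}, the instance of Theorem~\ref{thm:width} is within a factor $O(\min\{\sqrt{\omega},\sqrt{p/\omega}\}) = O(p^{1/4})$ of the optimum. The construction never shares agents between chains, whereas the standard schedule of a wall does.

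\begin{que}
Can $\sigma(\calP)$ be approximated within a constant factor in polynomial time?
\end{que}

\paragraph{Explicit lattices.} The posets in Section~\ref{sec:hard} have exponentially many downsets. Theorem~\ref{thm:hard} therefore does not cover the case in which all $k$ elements of the lattice are listed in the input.

\begin{que}
Can a smallest instance be found in time polynomial in $k$?
\end{que}

\begin{thebibliography}{99}

\bibitem{Birkhoff} G.~Birkhoff. Rings of sets. \emph{Duke Math. J.}, 3:443--454, 1937.

\bibitem{Blair} C.~Blair. Every finite distributive lattice is a set of stable matchings. \emph{J. Combin. Theory Ser. A}, 37:353--356, 1984.

\bibitem{CR} C.~T. Cheng and W.~Rosenbaum. Stable matchings with restricted preferences: structure and complexity. arXiv:2008.08480, 2020.

\bibitem{Dilworth} R.~P. Dilworth. A decomposition theorem for partially ordered sets. \emph{Ann. of Math.}, 51:161--166, 1950.

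\bibitem{EJ} S.~Ehard and F.~Joos. A short proof of the blow-up lemma for approximate decompositions. arXiv:2001.03506, 2020.

\bibitem{EF} C.~En and Y.~Faenza. All finite lattices are stable matching lattices. arXiv:2504.17916, 2025.

\bibitem{Eppstein} D.~Eppstein. The graphs of stably matchable pairs. arXiv:2010.09230, 2020.

\bibitem{GS} D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. \emph{Amer. Math. Monthly}, 69:9--15, 1962.

\bibitem{GI} D.~Gusfield and R.~W. Irving. \emph{The Stable Marriage Problem: Structure and Algorithms}. MIT Press, 1989.

\bibitem{GILS} D.~Gusfield, R.~Irving, P.~Leather, and M.~Saks. Every finite distributive lattice is a set of stable matchings for a small stable marriage instance. \emph{J. Combin. Theory Ser. A}, 44:304--309, 1987.

\bibitem{IL} R.~W. Irving and P.~Leather. The complexity of counting stable marriages. \emph{SIAM J. Comput.}, 15:655--667, 1986.

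\bibitem{KOW} A.~R. Karlin, S.~Oveis Gharan, and R.~Weber. A simply exponential upper bound on the maximum number of stable matchings. In \emph{Proc. 50th ACM Symposium on Theory of Computing}, 2018.

\bibitem{KWY} K.~Kawarabayashi, H.~Wada, and M.~Yoneda. A sub-$3^n$ upper bound on the number of stable matchings. arXiv:2611.06604, 2026.

\bibitem{KKOT} J.~Kim, D.~K\"uhn, D.~Osthus, and M.~Tyomkyn. A blow-up lemma for approximate decompositions. \emph{Trans. Amer. Math. Soc.}, 371:4655--4742, 2019.

\bibitem{Knuth} D.~E. Knuth. \emph{Mariages stables et leurs relations avec d'autres probl\`emes combinatoires}. Les Presses de l'Universit\'e de Montr\'eal, 1976.

\bibitem{Lovasz} L.~Lov\'asz. Coverings and colorings of hypergraphs. In \emph{Proc. 4th Southeastern Conference on Combinatorics, Graph Theory, and Computing}, pages 3--12, 1973.

\end{thebibliography}

\end{document}
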